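\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ped}{\operatorname{Ped}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cs}{$C^*$-al\-ge\-bra}

\begin{document}

\title{Nuclear $C^*$-algebras: obstructions to crossed product decompositions}
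\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We construct a separable, unital, nuclear \Cs{} $A$ such that $A\otimes\cK$ is not the crossed product of an inductive limit of type I \Cs s by the integers. This answers a question of Kirchberg and R\o rdam in the negative. The same holds with the integers replaced by any discrete group, and for twisted, partial and groupoid versions of the crossed product. It also holds for finitely iterated crossed products by the integers.

We show further that the stabilized \Cs{} of an explicit solvable group is a counterexample to the original question.
\end{abstract}

\section{Introduction}

Connes proved that a factor of type III$_\lambda$, $0<\lambda<1$, is the crossed product of a semifinite factor by a single automorphism \cite{Connes}. Many nuclear \Cs s decompose in a similar way, with an inductive limit of type I algebras in place of the semifinite factor. The stabilized Cuntz algebras do \cite{Cuntz}, and so does R\o rdam's simple \Cs{} with a finite and an infinite projection \cite[Theorem 6.10]{Rordam}. Kirchberg and R\o rdam showed in \cite[Section 6]{KR} that such a decomposition exists for every separable, nuclear, stable \Cs{} that absorbs $\cO_2$, whatever its ideal structure. They asked whether the absorption hypothesis can be dropped:

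\begin{question}[{\cite[Question 1.3]{KR}}]\label{q}
Let $A$ be separable, nuclear and stable. Must there be an inductive limit $D$ of type I \Cs s and an automorphism $\alpha$ of $D$ with $A\cong D\rtimes_\alpha\Z$?
\end{question}

A positive answer would have been a structure theorem for all separable nuclear \Cs s, and would have implied that they all satisfy the Universal Coefficient Theorem (UCT) of \cite{RS}.

We show that the answer is no, and that allowing more general dynamics does not change it. Call a subalgebra $D\subseteq B$ a \emph{base} if it sits in $B$ as the coefficient algebra does in a reduced crossed product; Definition~\ref{def:base} makes this precise. Unit fibres of Fell bundles over discrete groups, Cartan subalgebras and cores of Cuntz--Pimsner algebras are bases. Our main result, Theorem~\ref{thm:main}, gives a separable, unital, nuclear \Cs{} $A$ such that no base of a \Cs{} stably isomorphic to $A$ is even locally approximated by type I subalgebras. Nor can $A$ be reached from such an algebra by finitely many crossed products by $\Z$ (Proposition~\ref{prop:iterated}). Question~\ref{q} also fails for the stabilized \Cs{} of the wreath product $(\bigoplus_\N\Z/2)\wr D_\infty$ (Theorem~\ref{thm:group}).

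The closest earlier work concerns commutative bases. A nuclear \Cs{} with a Cartan subalgebra satisfies the UCT \cite{BL}, and every classifiable simple \Cs{} has one \cite{Li}. There are also \Cs s without Cartan subalgebras \cite{LR,Renault}, even of continuous trace. A type I example says nothing about Question~\ref{q}, since $A\otimes\cK\cong(A\otimes c_0(\Z))\rtimes\Z$ for every $A$. Outside the amenable setting, II$_1$ factors without non-trivial crossed product decompositions were constructed in \cite{FIT}.

Our examples satisfy the UCT and have finite-dimensional representations. We do not settle Question~\ref{q} for simple algebras or for $\cO_\infty$-absorbing algebras. The latter case is the one that bears on the UCT problem.

Section~2 collects some standard facts, among them the trace formula of Avron, Seiler and Simon for the index of a pair of projections.

In Section~3 we study type I subalgebras of the crossed product of the full shift on three symbols. Such a subalgebra cannot both split over the three fixed points and carry a non-zero $K_1$-class of the crossed product. The proof follows Fredholm indices along orbits that run from one fixed point to another.

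In Section~4 we let a sequence of full shifts shrink to a point. We show that the range of a conditional expectation which respects the characters of the resulting algebra does both of these things.

Section~5 contains the main result. We attach matrix algebras of rapidly growing size, and use a form of Mackey's stabilizer analysis, together with a divisibility theorem of Schur, to force the expectation onto any base to respect the characters. Applications are in Section~6.

\section{Preliminaries}

Subalgebras are sub-\Cs s, ideals are closed and two-sided unless called algebraic, and $B^+$ is the unitization of $B$. We let $\cK$ be the algebra of compact operators on $\ell^2$, with matrix units $e_{rs}$, and often write $\pi$ for $\pi\otimes\id_\cK$. An \emph{elementary} \Cs{} is one isomorphic to the compact operators on a non-zero Hilbert space. A subalgebra of $B$ is \emph{non-degenerate} if it contains an approximate unit for $B$.

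\begin{definition}
A \Cs{} $D$ is \emph{locally type I} if, for each finite set $F\subseteq D$ and each $\ep>0$, some type I subalgebra of $D$ has distance less than $\ep$ to each element of $F$.
\end{definition}

Subalgebras and quotients of type I algebras are type I. Hence inductive limits of type I algebras are locally type I. The latter property passes to quotients, to matrix algebras and to stabilizations. A non-zero type I algebra has a non-zero ideal with Hausdorff spectrum; see \cite[Section 6.2]{Pedersen}.

The Pedersen ideal $\Ped(B)$ is the smallest dense algebraic ideal of $B$. It contains $f(b)$ whenever $b=b^*$ and the continuous function $f$ vanishes near $0$ \cite[Section 5.6]{Pedersen}. So $\Ped(J)\subseteq\Ped(B)$ for every subalgebra $J\subseteq B$. If $e\in B$ is a full projection, then each element of $\Ped(B)$ is a finite sum $\sum_r b_reb_r'$ with $b_r,b_r'\in B$.

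\begin{lemma}[cf.\ \cite{ASS}]\label{lm:trace}
For each \Cs{} $J$ and each $c\in K_0(J)$ there is $a\in\Ped(J)$ such that $\tau_*(c)=\Tr\tau(a)$ for every representation $\tau$ of $J$ by compact operators.
\end{lemma}

\begin{proof}
Write $c=[p]-[q]$ with projections $p,q\in M_N(J^+)$ such that $p-q\in M_N(J)$. Let $f$ be an odd continuous function that vanishes near $0$ and has $f(1)=1$. Let $a$ be the sum of the diagonal entries of $f(p-q)$; it lies in $\Ped(J)$. Put $h=\tau(p-q)$. Then
\[
\tau_*(c)=\dim\ker(h-1)-\dim\ker(h+1).
\]
The operator $h'=1-\tau(p)-\tau(q)$ anticommutes with $h$, and $h^2+h'^2=1$. So the eigenspaces of $h$ for $\pm t$ have the same dimension when $0<t<1$. Hence $\tau_*(c)=\Tr f(h)=\Tr\tau(a)$.
\end{proof}

\begin{remark}\label{rem:compact}
Let $\gamma$ be a continuous action of a compact group $G$ on $B$. Averaging gives a faithful conditional expectation onto the non-degenerate subalgebra $B^G$, and it maps each invariant ideal into itself. If $G$ is connected, then $\gamma_g(p)$ is equivalent to $p$ for each projection $p\in B$, because close projections are equivalent. In that case every ideal generated by projections is invariant.

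A crossed product $D\rtimes\Gamma$ by a torsion-free abelian group $\Gamma$ carries the dual action of the compact connected group $\widehat\Gamma$, with fixed point algebra $D$.
\end{remark}

\section{Type I subalgebras and the full shift}

Let $\Omega=\{1,2,3\}^\Z$ with the shift $(\sigma x)_n=x_{n+1}$. Let $S=C(\Omega)\rtimes\Z$, with canonical unitary $u$. The Pimsner--Voiculescu sequence \cite{PV} shows that $K_1(S)\cong\Z$ with generator $[u]$. Evaluation at the constant sequence with value $k$ gives a surjection $\rho_k\colon S\otimes\cK\to C(\T)\otimes\cK$, which is an isomorphism on $K_1$. Put
\[
I=\bigcap_{l=1}^3\ker\rho_l,\qquad I_k=\bigcap_{l\ne k}\ker\rho_l .
\]
The ideal $I$ is generated by the projection $e_0=1_{\{x_0\ne x_1\}}\otimes e_{11}$.

\begin{definition}
A subalgebra $B\subseteq S\otimes\cK$ \emph{splits} if $B=\sum_{k=1}^3 (B\cap I_k)$. Equivalently, the image of $B$ under $\rho_1\oplus\rho_2\oplus\rho_3$ is all of $\rho_1(B)\oplus\rho_2(B)\oplus\rho_3(B)$.
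\end{definition}

\begin{theorem}\label{thm:shift}
If $D\subseteq S\otimes\cK$ splits and is locally type I, then the map $K_1(D)\to K_1(S\otimes\cK)$ is zero.
\end{theorem}

We first treat type I subalgebras. Up to and including Proposition~\ref{prop:nottypeI}, fix a subalgebra $B$ that splits and a class $y\in K_1(B)$ whose image in $K_1(S\otimes\cK)$ is $w[u]$ with $w\neq0$.

Put $B_0=B\cap I$ and $B_k=B\cap I_k$, so that $B/B_0=\bigoplus_kB_k/B_0$. Write the image of $y$ in $K_1(B/B_0)$ as $y_1+y_2+y_3$ with $y_k\in K_1(B_k/B_0)$. Let $c_k\in K_0(B_0)$ be the image of $y_k$ under the index map. By exactness,
\begin{equation}\label{eq:c}
c_1+c_2+c_3=0,\qquad\text{and $c_k$ has image $0$ in $K_0(B_k)$.}
\end{equation}
Choose $a_k\in\Ped(B_0)$ for $c_k$ as in Lemma~\ref{lm:trace}. If $\tau$ is a representation of $B$ in which $B_0$ acts by compact operators, put
\[
n_k(\tau)=\tau_*(c_k)=\Tr\tau(a_k)\in\Z .
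\]

For $x\in\Omega$ let $\pi_x$ be the representation of $S$ on $\ell^2(\Z)$ given by $\pi_x(f)\delta_n=f(\sigma^nx)\delta_n$ and $\pi_x(u)\delta_n=\delta_{n+1}$. Extend it to a representation of $S\otimes\cK$ on $\ell^2(\Z)\otimes\ell^2$. The map $x\mapsto\pi_x(b)$ is $*$-strongly continuous for each $b$. If $V$ is the shift on the first tensor factor, then $\pi_{\sigma x}=V^*\pi_x(\cdot)V$.

For $i\neq j$ let $\Omega_{ij}$ be the set of $x$ with $x_n=i$ for $n\ll0$ and $x_n=j$ for $n\gg0$. Let $\Omega_*$ be the union of these six sets. Suppose that $x\in\Omega_{ij}$ and that $k$ is the third symbol. A locally constant function that vanishes at the constant sequences $i$ and $j$ has finite support on the orbit of $x$. Hence $\pi_x(I_k)$, and in particular $\pi_x(B_0)$, consists of compact operators. It follows that
\begin{equation}\label{eq:dec}
\pi_x|_B\;\cong\;\tau_0\oplus\bigoplus_\tau\tau\otimes1_{m(\tau)},
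\end{equation}
where $\tau_0(B_0)=0$, the $\tau$ are inequivalent irreducible representations that are non-zero on $B_0$, and each multiplicity $m(\tau)$ is finite. We call these $\tau$ the \emph{components} of $x$. A component is \emph{charged} if $n_l(\tau)\ne0$ for some $l$.

\begin{lemma}\label{lm:charge}
Let $x\in\Omega_{ij}$ and let $k$ be the third symbol. Every component $\tau$ of $x$ satisfies $n_k(\tau)=0$ and $n_i(\tau)=-n_j(\tau)$. The point $x$ has at least one, and only finitely many, charged components.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq:c}, since $\tau(B_k)$ consists of compact operators. The operator $\pi_x(a_j)$ has finite rank, so only finitely many components are charged.

It remains to see that $n_j(\pi_x)\ne0$. Let $p$ be the indicator function of $\{x_0=j\}$, and put $v=1+(pup-p)\otimes e_{11}\in I_j^+$. The image of $v$ generates $K_1(I_j/I)\cong K_1(C(\T)\otimes\cK)$, and $y_j$ is mapped to $w$ times this generator. By naturality of the index map, $n_j(\pi_x)$ is $w$ times the Fredholm index of $\pi_x(v)$. That operator is the direct sum of an identity and the compression of the bilateral shift to $\{n:x_n=j\}$. This set differs from $\N$ by a finite set, so the index is $-1$.
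\end{proof}

Let $\{i,j,k\}=\{1,2,3\}$, and take $x\in\Omega_{ik}$ and $x'\in\Omega_{kj}$. For large $m$ we can join them by a long run of the symbol $k$:
\[
x^{(m)}_n=\begin{cases}x_n,&n\le m,\\ x'_{n-2m},&n\ge m.\end{cases}
\]
Then $x^{(m)}\in\Omega_{ij}$, $x^{(m)}\to x$ and $\sigma^{2m}x^{(m)}\to x'$.

\begin{lemma}\label{lm:join}
For $m$ in some infinite set, let $\tau_m$ be a charged component of $x^{(m)}$. Then a subsequence of $\{\tau_m\}$ converges in $\widehat B$ both to a charged component $\tau$ of $x$ and to a charged component $\tau'$ of $x'$. Moreover, $\tau$ and $\tau'$ are inequivalent.
\end{lemma}

\begin{proof}
Write $\pi_m=\pi_{x^{(m)}}$. Let $Q_m$ be the projection onto a subspace on which $\pi_m|_B$ acts as $\tau_m$. Pass to a subsequence along which $Q_m\to Q$ and $V^{-2m}Q_mV^{2m}\to Q'$ in the weak operator topology. By $*$-strong continuity, the positive contractions $Q$ and $Q'$ commute with $\pi_x(B)$ and $\pi_{x'}(B)$, respectively.

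Put $\Delta(x)=\{n:x_n\neq x_{n+1}\}$ and $\xi_n=\delta_n\otimes\delta_1$. Then $\pi_x(e_0)$ is the projection onto the span of $\{\xi_n:n\in\Delta(x)\}$. Since $a_l\in\Ped(I)$, we can write $a_l$ as a finite sum $\sum_rb_re_0b_r'$ with $b_r,b_r'\in I$. Thus
\[
n_l(\tau_m)=\Tr\big(Q_m\pi_m(a_l)\big)=\sum_r\sum_{n\in\Delta(x^{(m)})}\big\langle Q_m\pi_m(b_r)\xi_n,\ \pi_m(b_r')^*\xi_n\big\rangle .
\]
The set $\Delta(x^{(m)})$ is the disjoint union of the finite sets $\Delta(x)$ and $\Delta(x')+2m$. Taking limits term by term gives
\begin{equation}\label{eq:limit}
\lim_m n_l(\tau_m)=\Tr\big(Q\pi_x(a_l)\big)+\Tr\big(Q'\pi_{x'}(a_l)\big).
\end{equation}

On the summand $\tau\otimes1_{m(\tau)}$ in \eqref{eq:dec}, the operator $Q$ has the form $1\otimes Q_\tau$. So the first term on the right of \eqref{eq:limit} is $\sum_\tau\Tr(Q_\tau)\,n_l(\tau)$, and similarly for the second. Take $l=i$. The second term vanishes by Lemma~\ref{lm:charge}, since $x'\in\Omega_{kj}$. The left side is a limit of non-zero integers. Hence $x$ has a component $\tau$ with $Q_\tau\ne0$ and $n_i(\tau)\neq0$.

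If $b\in B$ and $\tau_m(b)=0$ for infinitely many $m$, then $\pi_m(b)Q_m=0$ for those $m$. So $\pi_x(b)Q=0$, and $\tau(b)=0$. This says that $\tau_m\to\tau$ in $\widehat B$.

Taking $l=j$ gives in the same way a component $\tau'$ of $x'$ with $n_j(\tau')\ne0$ and $\tau_m\to\tau'$. Finally $n_i(\tau')=0\neq n_i(\tau)$, so the two are inequivalent.
\end{proof}

\begin{proposition}\label{prop:nottypeI}
The algebra $B$ is not type I.
\end{proposition}

\begin{proof}
For an ideal $J$ of $B$, let $R(J)$ be the set of $x\in\Omega_*$ that have no charged component vanishing on $J$. By Lemma~\ref{lm:charge}, $R(0)=\emptyset$. As each $x$ has only finitely many charged components, the property $R(J)=\emptyset$ passes to closed unions of chains of ideals. Choose $J$ maximal with this property. Clearly $J\neq B$.

Suppose that $B$ is type I. Then there is an ideal $J'\supsetneq J$ such that $J'/J$ has Hausdorff spectrum, and $R(J')\ne\emptyset$ by maximality.

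We claim that $R(J')$ meets all six sets $\Omega_{ij}$. Take $x\in\Omega_{ik}$ and $x'\in\Omega_{kj}$ as above, and suppose that $x^{(m)}\notin R(J')$ for infinitely many $m$. The irreducible representations that vanish on $J'$ form a closed set, so Lemma~\ref{lm:join} shows that neither $x$ nor $x'$ is in $R(J')$. Therefore $R(J')$ meets $\Omega_{ij}$ as soon as it meets $\Omega_{ik}$ or $\Omega_{kj}$. In other words, either index may be replaced by the third symbol. These moves connect all six pairs, which proves the claim.

Now choose $x\in R(J')\cap\Omega_{12}$ and $x'\in R(J')\cap\Omega_{23}$. Since $R(J)=\emptyset$, each $x^{(m)}$ has a charged component $\tau_m$ that vanishes on $J$. Let $\tau$ and $\tau'$ be as in Lemma~\ref{lm:join}. They vanish on $J$, and by the choice of $x$ and $x'$ they do not vanish on $J'$. So they are distinct points of the spectrum of $J'/J$, which is open in the spectrum of $B/J$. A subsequence of $\{\tau_m\}$ eventually lies in this Hausdorff space and converges to both points. This is impossible.
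\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Replacing $D$ by a matrix algebra over $D$, it suffices to show that an invertible element $1+d$, with $d\in D$, has class zero in $K_1(S\otimes\cK)$. Write $d=d_1+d_2+d_3$ with $d_k\in D\cap I_k$. Given $\ep>0$, choose $b_1,b_2,b_3$ in a type I subalgebra of $D$ with $\|b_k-d_k\|<\ep$.

Put $b_k'=b_kg(|b_k|)$, where $g(t)=0$ for $t\le\ep$ and $g(t)=1-\ep/t$ for $t\ge\ep$. Then $\|b_k'-b_k\|\le\ep$. Also $b_k'\in I_k$, because $\|\rho_l(b_k)\|<\ep$ for $l\neq k$. So $B=C^*(b_1',b_2',b_3')$ is type I and splits. For small $\ep$, the element $1+b_1'+b_2'+b_3'\in B^+$ is invertible and has the same class as $1+d$ in $K_1(S\otimes\cK)$. That class is zero by Proposition~\ref{prop:nottypeI}.
\end{proof}

\section{Conditional expectations that respect characters}

Let $Y=(\N\times\Omega)\cup\{\infty\}$ be the one-point compactification of $\N\times\Omega$. Let $\Z$ act on $Y$ by shifting each copy of $\Omega$, and put
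\[
C=C(Y)\rtimes\Z .
\]
Restriction to the $m$th copy of $\Omega$ and to the point $\infty$ gives surjections $\theta_m\colon C\to S$ and $\theta_\infty\colon C\to C(\T)$. Let $\iota\colon C(\T)\to S$ be the map $f\mapsto f(u)$. Then
\begin{equation}\label{eq:shrink}
\lim_{m\to\infty}\|\theta_m(c)-\iota\theta_\infty(c)\|=0,\qquad c\in C\otimes\cK .
\end{equation}
Indeed, it is enough to check this on elements $fu^n\otimes e_{rs}$ with $f$ constant near $\infty$, where it is clear. The characters of $C$ are the point evaluations on the circle $\theta_\infty(C)$ and on the circles $\rho_k\theta_m(C)$.

\begin{proposition}\label{prop:expectation}
Let $\varphi\colon B\to C\otimes\cK$ be a surjective $^*$-homomorphism, and let $E$ be a conditional expectation of $B$ onto a non-degenerate subalgebra $D$. Suppose that $E$ maps $\ker(\chi\varphi)$ into itself for every character $\chi$ of $C$. Then $D$ is not locally type I.
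\end{proposition}

\begin{proof}
Put $D_m=\theta_m\varphi(D)\subseteq S\otimes\cK$ and $D_\infty=\theta_\infty\varphi(D)\subseteq C(\T,\cK)$. By Theorem~\ref{thm:shift} it suffices to show, for some $m$, that $D_m$ splits and that $K_1(D_m)\to K_1(S\otimes\cK)$ is non-zero.

\emph{Step 1: each $D_m$ splits.} The ideals $\ker(\rho_l\theta_m\varphi)$ are intersections of ideals $\ker(\chi\varphi)$, so they are invariant under $E$. Given $d\in D$ and $k$, choose $b\in B$ with
\[
b-d\in\ker(\rho_k\theta_m\varphi),\qquad b\in\ker(\rho_l\theta_m\varphi)\quad(l\ne k).
\]
Then $E(b)\in D$ satisfies the same conditions. This proves that $D_m$ splits.

\emph{Step 2: $D_\infty$ is closed under multiplication by $C(\T)$.} Given $d\in D$ and $f\in C(\T)$, choose $b\in B$ with $\theta_\infty\varphi(b)=f\cdot\theta_\infty\varphi(d)$. Let $\chi_z$ be the character of $C$ given by $\theta_\infty$ followed by evaluation at $z\in\T$. Then $b-f(z)d\in\ker(\chi_z\varphi)$, and hence $E(b)-f(z)d\in\ker(\chi_z\varphi)$. As this holds for all $z$, we get $\theta_\infty\varphi(E(b))=f\cdot\theta_\infty\varphi(d)$.

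\emph{Step 3: a non-zero $K_1$-class.} By non-degeneracy there are a positive $h\in D_\infty$ and $z_0\in\T$ with $h(z_0)\ne0$. The compact operator $h(z_0)$ has a gap in its spectrum below its norm, and the gap persists near $z_0$. So there are a continuous function $g$ with $g(0)=0$ and a proper open arc $U\ni z_0$ such that $g(h(z))$ is a projection of constant rank $r\geq1$ for $z\in U$.

Choose $f\in C_0(U)$ such that $1+f$ is unitary with winding number one. By Step~2, $fg(h)=\theta_\infty\varphi(d)$ for some $d\in D$. The unitary $1+fg(h)$ has winding number $r$. By \eqref{eq:shrink}, for large $m$ the element $1+\theta_m\varphi(d)\in D_m^+$ is invertible and has class $r[u]\ne0$ in $K_1(S\otimes\cK)$.
\end{proof}

\section{The main result: a nuclear \Cs{} with no locally type I base}

The following definition is modelled on the normalizers of a Cartan subalgebra \cite{Renault} and on their non-commutative version \cite{Exel}. It imposes no maximality or freeness condition.

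\begin{definition}\label{def:base}
A non-degenerate subalgebra $D\subseteq B$ is a \emph{base} of $B$ if there are a faithful conditional expectation $E\colon B\to D$ and a set $\cN$ with $D\subseteq\cN\subseteq B$ such that
\begin{enumerate}
\item[(i)] $\cN$ is closed under products and adjoints, and spans a dense subspace of $B$;
\item[(ii)] $n^*Dn\subseteq D$ and $E(n)\in\overline{nD}$ for all $n\in\cN$.
\end{enumerate}
\end{definition}

For example, $D$ is a base of $D\rtimes_r\Gamma$ for any discrete group $\Gamma$, with $\cN=\bigcup_gDu_g$. Further examples are listed in Section~6.

\medskip\noindent\textbf{The algebra $A$.}
The characters of $C$ form a compact metrizable space. Choose a sequence $\{\chi_j\}_{j\geq1}$ of characters such that every character is the limit of a subsequence. Choose natural numbers $N_j$ with
\begin{equation}\label{eq:sparse}
N_j>j\sum_{i<j}N_i^2\qquad\text{for all }j,
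\end{equation}
and put
\[
A=\Big\{\big(c,(a_j)\big)\in C\oplus\prod_{j}M_{N_j}\ :\ \lim_{j\to\infty}\|a_j-\chi_j(c)1\|=0\Big\}.
\]
There is a split extension
\[
0\to\bigoplus_jM_{N_j}\to A\xrightarrow{\ \varphi\ }C\to0 .
\]
Hence $A$ is separable, unital and nuclear, and satisfies the UCT. Let $\lambda_j\colon A\to M_{N_j}$ be the $j$th coordinate map. Note that $A=M_{N_j}\oplus\ker\lambda_j$.

The only elementary ideals of $A$ are the $M_{N_j}$. Any other one would be orthogonal to all of these, and so would give an elementary ideal of $C$. But aperiodic points are dense in $Y$, so every non-zero ideal of $C$ meets $C(Y)$ \cite{AS}. It therefore contains $C(W)$ for some non-empty clopen $W\subseteq Y$. As $Y$ has no isolated points, $C(W)$ is unital and infinite-dimensional, and cannot lie in an elementary algebra.

\begin{lemma}\label{lm:A}
Let $E$ be a conditional expectation of $A\otimes\cK$ onto a non-degenerate subalgebra $D$. If $E$ maps $\ker\lambda_j$ into itself for all but finitely many $j$, then $D$ is not locally type I.
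\end{lemma}

\begin{proof}
As $E$ is contractive, $\|\lambda_j(E(b))\|\le\|\lambda_j(b)\|$ for all $b\in A\otimes\cK$ and all large $j$. If $\chi_{j_n}\to\chi$, then $\|\lambda_{j_n}(b)\|\to\|\chi\varphi(b)\|$ for all $b$. So $E$ maps $\ker(\chi\varphi)$ into itself for every character $\chi$, and Proposition~\ref{prop:expectation} applies.
\end{proof}

The next lemma describes how a base meets an elementary direct summand. For crossed products it is a case of Mackey's analysis. We use Schur's theorem that the degree of an irreducible projective representation of a finite group divides the order of the group \cite{Schur}.

\begin{lemma}\label{lm:mackey}
Let $D$ be a base of $B$ with expectation $E$. Let $\pi$ be an irreducible representation of $B$ such that $B=K\oplus\ker\pi$ for an elementary ideal $K$. Then there are inequivalent irreducible representations $\pi_1=\pi,\pi_2,\dots,\pi_s$ of $B$, each non-zero on some elementary ideal, natural numbers $d_1,\dots,d_s$, and a representation $\nu$ of $D$, such that
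\begin{enumerate}
\item[(i)] $\pi_i|_D$ is equivalent to the direct sum of $d_i$ copies of $\nu$;
\item[(ii)] each $d_i$ divides $d_1^2+\dots+d_s^2$;
\item[(iii)] if $s=1$, then $E(\ker\pi)\subseteq\ker\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a non-zero positive $k\in K$. Then $E(k)\neq0$, and $dE(k)=E(dk)=0$ for $d\in D\cap\ker\pi$. So $\pi$ is faithful on the hereditary subalgebra $\overline{E(k)DE(k)}$ of $D$. Since $\pi(B)$ consists of compact operators, this subalgebra contains a minimal projection $q$. Thus $qDq=\C q$, and $\pi(q)$ has finite non-zero rank. On $qBq$ we have $E(b)=\psi(b)q$ for a faithful state $\psi$.

By non-degeneracy, $n^*n\in D$ for all $n\in\cN$. For $n\in\cN$, the element $v=qnq$ lies in $\cN$, and both $v^*v$ and $vv^*$ lie in $qDq=\C q$. So $v$ is a multiple of a unitary in $qBq$. The unitaries of $qBq$ that belong to $\cN$ therefore form a group $\mathcal U$, which contains $\T q$ and spans a dense subspace of $qBq$. For $v\in\mathcal U$ we have
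\[
\psi(v)q=E(v)q\in\overline{vqDq}=\C v,
\]
so $\psi(v)=0$ unless $v\in\T q$. Hence a set of representatives for the group $\Lambda=\mathcal U/\T q$ is an orthonormal basis of $L^2(qBq,\psi)$.

The ideal $qKq$ of $qBq$ is non-zero and finite-dimensional. Its unit $z$ is central in $qBq$ and acts on $L^2(qBq,\psi)$ as a projection of finite rank. All diagonal entries of this projection in our basis equal $\psi(z)>0$. So $\Lambda$ is finite, and $qBq$ is a twisted group algebra of $\Lambda$. Write $qBq\cong\bigoplus_{i=1}^sM_{d_i}$. Then $\sum_id_i^2=|\Lambda|$, and (ii) follows from Schur's theorem.

The ideal $\overline{BqB}$ is Morita equivalent to $qBq$, so it is a direct sum of $s$ elementary ideals. Let $\pi_1,\dots,\pi_s$ be the corresponding irreducible representations of $B$. Then $\rank\pi_i(q)=d_i$, and we may take $\pi_1=\pi$.

For $n\in\cN$ we have $(nq)^*(nq)\in\C q$. So each non-zero $nq$ is a multiple of a partial isometry $v\in\cN$ with $v^*v=q$. The range projection $q_v=vqv^*$ lies in $D$, and it is minimal there because $v^*Dv\subseteq qDq$. Also $\rank\pi_i(q_v)=d_i$.

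The ideal $J$ of $D$ generated by the projections $q_v$ is a direct sum of elementary ideals $J_\beta$, each containing some $q_v$ as a minimal projection. Let $\nu_\beta$ be the irreducible representation of $D$ that is non-zero on $J_\beta$. The partial isometries $v$ span a dense subspace of $Bq$, and $v=q_vv$, so $\pi_i(J)$ acts non-degenerately. It follows that $\pi_i|_D$ is the direct sum of $d_i$ copies of $\nu=\bigoplus_\beta\nu_\beta$. This proves (i).

If $s=1$, then $J\subseteq\overline{BqB}=K$. For $b\in\ker\pi$ we get $Jb=0$, hence $JE(b)=0$. As $\pi(J)$ acts non-degenerately, $\pi(E(b))=0$.
\end{proof}

\begin{theorem}\label{thm:main}
The \Cs{} $A$ is separable, unital and nuclear. If $B$ is stably isomorphic to $A$, then no base of $B$ is locally type I.

In particular, $A\otimes\cK$ is not a crossed product of an inductive limit of type I \Cs s by $\Z$, and Question~\ref{q} has a negative answer.
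\end{theorem}

\begin{proof}
Let $D$ be a base of $B$ with expectation $E$, and identify $B\otimes\cK$ with $A\otimes\cK$. The irreducible representations of $B$ that are non-zero on an elementary ideal are exactly those that correspond to the $\lambda_j$, and Lemma~\ref{lm:mackey} applies to each of them.

The projection $e=1_A\otimes e_{11}$ is full, and $\rank\lambda_j(e)=N_j$. Choose a positive contraction $a\in D\otimes\cK$ with $eae\ge\frac34e$, and put $a_0=(a-\frac12)_+$. Then $ea_0e\ge\frac14e$. Moreover $a_0\in\Ped(A\otimes\cK)$, so $a_0=\sum_{r=1}^Mb_reb_r'$ for some $M$ and some $b_r,b_r'$. Therefore
\begin{equation}\label{eq:rank}
N_j\le\rank\lambda_j(a_0)\le MN_j\qquad\text{for all }j .
\end{equation}

Fix $j$ and apply Lemma~\ref{lm:mackey} to the representation corresponding to $\lambda_j$. We index the resulting representations by a finite set $\Sigma\subseteq\N$ containing $j$, so that the one with index $i$ corresponds to $\lambda_i$. By part (i) there is an integer $r\ge1$ with $\rank\lambda_i(a_0)=rd_i$ for all $i\in\Sigma$.

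Suppose that $\Sigma\neq\{j\}$, and let $l=\max\Sigma$. By part (ii), $d_l$ divides the positive integer $\sum_{i\in\Sigma\setminus\{l\}}d_i^2$. With \eqref{eq:rank} this gives
\[
N_l\le rd_l\le\sum_{i\in\Sigma\setminus\{l\}}(rd_i)^2\le M^2\sum_{i<l}N_i^2 .
\]
By \eqref{eq:sparse} we must have $j\le l<M^2$.

Hence $\Sigma=\{j\}$ whenever $j\geq M^2$. For these $j$, part (iii) shows that $E\otimes\id_\cK$ maps $\ker\lambda_j$ into itself. By Lemma~\ref{lm:A}, $D\otimes\cK$ is not locally type I, and so neither is $D$.
\end{proof}

\section{Applications}

\begin{corollary}
No \Cs{} stably isomorphic to $A$ is of any of the following forms:
\begin{enumerate}
\item[(i)] a full or reduced crossed product of a locally type I algebra by a discrete group;
\item[(ii)] the reduced algebra of a Fell bundle over a discrete group with locally type I unit fibre, such as a reduced twisted or partial crossed product;
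\item[(iii)] the Cuntz--Pimsner algebra of a correspondence over a type I algebra;
\item[(iv)] the reduced algebra of a twisted Hausdorff \'etale groupoid.
\end{enumerate}
\end{corollary}

\begin{proof}
In (ii) the unit fibre is a base, with $\cN$ the union of the fibres. This covers reduced crossed products. A nuclear full crossed product has a nuclear reduced crossed product, and then the two coincide \cite{AD}. This proves (i).

The gauge action puts (iii) in the setting of (ii). The unit fibre is the core, which is the closure of an increasing union of algebras with finite composition series. The subquotients are quotients of the algebras of compact operators on the tensor powers of the correspondence \cite[Section 5]{Katsura}, so they are type I.

In (iv), let $D$ be the algebra of $C_0$-functions on the unit space, and let $\cN$ consist of $D$ and the sections compactly supported in an open bisection. The unit space is clopen. So for such a section $n$, its restriction $E(n)$ to the unit space has the form $nf$ with $f\in D$. Thus $D$ is a base.
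\end{proof}

Finitely many crossed products by $\Z$ would have served as well as one for the UCT. They do not reach $A$ either.

\begin{proposition}\label{prop:iterated}
Let $D_0=A$, and suppose that $D_{i-1}$ is stably isomorphic to a crossed product $D_i\rtimes\Gamma_i$ for $i=1,\dots,n$, where each $\Gamma_i$ is a torsion-free abelian group. Then $D_n$ is not locally type I.
\end{proposition}

\begin{proof}
After stabilizing, we have non-degenerate inclusions $D_n\subseteq\dots\subseteq D_0=A\otimes\cK$. Each $D_i$ is the fixed point algebra of an action of a compact connected group on $D_{i-1}$, with expectation $E_i$.

Fix $j$ and put $K_j=M_{N_j}\otimes\cK$. Suppose that $D_{i-1}$ is the direct sum of its ideals $D_{i-1}\cap K_j$ and $D_{i-1}\cap\ker\lambda_j$, as is the case for $i=1$. The first ideal consists of compact operators, so it is generated by projections. By Remark~\ref{rem:compact} it is invariant, and hence so is its annihilator, the second ideal. Thus $E_i$ preserves both, and $D_i$ decomposes in the same way.

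By induction, $E_n\circ\dots\circ E_1$ maps $\ker\lambda_j$ into itself for all $j$. Now use Lemma~\ref{lm:A}.
\end{proof}

For connected groups, the matrix algebras of Section~5 can be replaced by a reflection symmetry. Let $D_\infty=\langle t,s\mid s^2=1,\ sts=t^{-1}\rangle$ be the infinite dihedral group, and let
\[
\Gamma_0=\Big(\bigoplus_{\N}\Z/2\Big)\wr D_\infty .
\]
This is a countable solvable group, so $C^*(\Gamma_0)$ is separable and nuclear.

\begin{theorem}\label{thm:group}
Let $B$ be stably isomorphic to $C^*(\Gamma_0)$, and let a compact connected group $G$ act continuously on $B$. Then $B^G$ is not locally type I. In particular, $C^*(\Gamma_0)\otimes\cK$ is not a crossed product of an inductive limit of type I \Cs s by $\Z$, or by any torsion-free abelian group.
\end{theorem}

\begin{proof}
We may assume that $B=C^*(\Gamma_0)\otimes\cK$. Call the action $\gamma$. Let $L$ be the Cantor set dual to $\bigoplus_\N\Z/2$. Then $C^*(\Gamma_0)=C(X)\rtimes D_\infty$, where $X=L^{D_\infty}=L^\Z\times L^\Z$. Here $t$ shifts both sequences, and $s$ reverses and interchanges them. The ideal of $B$ associated with an open invariant subset of $X$ is generated by projections, so it is $G$-invariant.

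Fix $b\in L$, and let $(a,b)\in X$ denote the pair of constant sequences with values $a$ and $b$. For $a\in L$ and $z\in\T$, define a representation $\omega_{a,z}$ by
\[
f\mapsto\diag\big(f(a,b),f(b,a)\big),\qquad t\mapsto\diag(z,\bar z),\qquad s\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
For each $c\in B$, the operator $\omega_{a,z}(c)$ depends norm-continuously on $(a,z)$.

If $a\neq b$, the quotient of $C^*(\Gamma_0)$ over the orbit of $(a,b)$ is $M_2(C(\T))$. Its spectrum is the circle $T_a=\{\omega_{a,z}:z\in\T\}$, which is $G$-invariant. If $a=b$, the quotient is $C^*(D_\infty)$. Its two-dimensional irreducible representations are the $\omega_{b,z}$ with $z\ne\pm1$, and they form an open interval parametrized by $\operatorname{Re}z$. This interval is $G$-invariant, since $G$ preserves the rank of $1\otimes e_{11}$.

Orbits of $G$ in these spaces are compact, connected and homogeneous. So $G$ acts trivially on the interval, and either trivially or transitively on each $T_a$.

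We claim that $G$ acts trivially on $T_a$ for all $a\neq b$ in some neighbourhood $U$ of $b$. Otherwise, put $z_0=i$ and $z_1=e^{i\pi/3}$. There are then $a_n\to b$ and $g_n\in G$ with $\omega_{a_n,z_0}\circ\gamma_{g_n}\cong\omega_{a_n,z_1}$. If $g$ is a cluster point of $\{g_n\}$, then
\[
\|\omega_{b,z_0}(\gamma_g(c))\|=\|\omega_{b,z_1}(c)\|,\qquad c\in B .
\]
So $g$ moves a point of the interval, a contradiction.

Choose distinct points $a_\infty$ and $a_{m,k}$ in $U\setminus\{b\}$, for $m\in\N$ and $k=1,2,3$, with $a_{m,k}\to a_\infty$ as $m\to\infty$. Embed $Y$ in $X$ by
\[
(m,x)\mapsto\big((a_{m,x_n})_{n\in\Z},\,b\big),\qquad\infty\mapsto(a_\infty,b).
\]
This embedding is equivariant for $t$, and its image is disjoint from its translate under $s$. The quotient of $C^*(\Gamma_0)$ over the union of these two sets is therefore $M_2(C)$. We obtain a surjection $\varphi\colon B\to M_2(C)\otimes\cK\cong C\otimes\cK$.

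For each character $\chi$ of $C$, the kernel of $\chi\varphi$ is the kernel of some $\omega_{a,z}$ with $a\in U\setminus\{b\}$. By the claim it is $G$-invariant. Proposition~\ref{prop:expectation}, applied to the expectation onto $B^G$, completes the proof.
\end{proof}

\begin{remark}
The algebra $A$ is an extension of $C=C(Y)\rtimes\Z$ by an AF-algebra. It is also the inductive limit of the algebras $C\oplus M_{N_1}\oplus\dots\oplus M_{N_j}$. So the class of \Cs s whose stabilizations decompose as in Question~\ref{q} is closed neither under extensions nor under inductive limits. It is not closed under crossed products by $\Z/2$ either, since $C^*(\Gamma_0)=(C(X)\rtimes\Z)\rtimes\Z/2$.
\end{remark}

Our arguments use representations by compact operators throughout, so they leave the following open.

\begin{question}
Does Question~\ref{q} have a positive answer for simple \Cs s?
\end{question}

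\begin{thebibliography}{99}

\bibitem{AD} C.~Anantharaman-Delaroche, \emph{Syst\`emes dynamiques non commutatifs et moyennabilit\'e}, Math. Ann. \textbf{279} (1987), 297--315.

\bibitem{AS} R.~J. Archbold and J.~S. Spielberg, \emph{Topologically free actions and ideals in discrete $C^*$-dynamical systems}, Proc. Edinburgh Math. Soc. \textbf{37} (1994), 119--124.

\bibitem{ASS} J.~Avron, R.~Seiler and B.~Simon, \emph{The index of a pair of projections}, J. Funct. Anal. \textbf{120} (1994), 220--237.

\bibitem{BL} S.~Barlak and X.~Li, \emph{Cartan subalgebras and the UCT problem}, Adv. Math. \textbf{316} (2017), 748--769.

\bibitem{Connes} A.~Connes, \emph{Une classification des facteurs de type III}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 133--252.

\bibitem{Cuntz} J.~Cuntz, \emph{Simple $C^*$-algebras generated by isometries}, Comm. Math. Phys. \textbf{57} (1977), 173--185.

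\bibitem{Exel} R.~Exel, \emph{Noncommutative Cartan subalgebras of $C^*$-algebras}, New York J. Math. \textbf{17} (2011), 331--382.

\bibitem{FIT} A.~Fern\'andez Quero, A.~Ioana and H.~Tan, \emph{A class of II$_1$ factors without non-trivial crossed product decompositions}, arXiv:2606.31929.

\bibitem{Katsura} T.~Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{KR} E.~Kirchberg and M.~R\o rdam, \emph{Purely infinite $C^*$-algebras: ideal-preserving zero homotopies}, Geom. Funct. Anal. \textbf{15} (2005), 377--415.

\bibitem{Li} X.~Li, \emph{Every classifiable simple $C^*$-algebra has a Cartan subalgebra}, Invent. Math. \textbf{219} (2020), 653--699.

\bibitem{LR} X.~Li and J.~Renault, \emph{Cartan subalgebras in $C^*$-algebras. Existence and uniqueness}, Trans. Amer. Math. Soc. \textbf{372} (2019), 1985--2010.

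\bibitem{Pedersen} G.~K. Pedersen, \emph{$C^*$-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem{PV} M.~Pimsner and D.~Voiculescu, \emph{Exact sequences for $K$-groups and Ext-groups of certain cross-product $C^*$-algebras}, J. Operator Theory \textbf{4} (1980), 93--118.

\bibitem{Renault} J.~Renault, \emph{Cartan subalgebras in $C^*$-algebras}, Irish Math. Soc. Bull. \textbf{61} (2008), 29--63.

\bibitem{Rordam} M.~R\o rdam, \emph{A simple $C^*$-algebra with a finite and an infinite projection}, Acta Math. \textbf{191} (2003), 109--142.

\bibitem{RS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\bibitem{Schur} I.~Schur, \emph{\"Uber die Darstellung der endlichen Gruppen durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. \textbf{127} (1904), 20--50.

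\end{thebibliography}

\end{document}
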